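\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{mathtools,amsthm,amssymb,bm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fb}{\overline F}
\newcommand{\qb}{\overline q}

\title{\textbf{Underinvestment in digital monopolies}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dall'Ara and Sartori (2026) show that a monopolist who pays only for the best version of her good, and screens buyers with damaged copies, builds less quality than a planner. They consider deterministic menus and restrict either virtual surplus or the functional form of utility. We determine how far their conclusion extends. With deterministic menus, it holds for every type distribution and every cost if and only if preferences have increasing differences. With lotteries, it continues to hold if the buyers' utility functions span at most two dimensions, or if there are at most three types. Both numbers are sharp. With three dimensions and four types, the monopolist's quality can be an arbitrarily large multiple of the efficient one, despite increasing differences, concave utility, and quadratic cost.
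\end{abstract}
\noindent Keywords: Screening, Versioning, Investment, Random Mechanisms.\\
JEL codes: D42, D82, L15.

\section{Introduction}

A software company pays to develop its best product. The cheaper editions, obtained by switching features off, cost almost nothing. The company's main investment decision is therefore the top quality, or \emph{cap}, and a basic question is whether market power pushes the cap up or down. For a monopolist with a single product, \citet{spence} shows that either can happen.

\citet{ds}, henceforth DS, obtain a definite answer for a monopolist who can sell damaged versions. According to their main result (Proposition 2), the optimal allocation truncates a fixed virtual-surplus maximizer at the cap, the marginal revenue from the cap is governed by the lowest type who buys the undamaged good, and the cap is below the efficient quality. They prove this when virtual surplus is concave and has increasing differences, and also when utility is $g(q)+\theta q$ and the type distribution is smooth.

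Two questions remain. First, the conditions on virtual surplus restrict third derivatives of utility jointly with the type distribution, and the truncation structure can fail without them. Does underinvestment fail too? Second, digital goods can be damaged at random, for example by making premium service available in a fraction of sessions. Does a seller with this instrument still underinvest?

We answer both questions. With deterministic menus, increasing differences alone implies underinvestment, as well as the first-order condition of DS (Proposition \ref{p:det}). The type distribution is arbitrary, and no concavity or convexity is needed. Conversely, if the types cannot be ordered so that preferences have increasing differences, then the seller overinvests for some distribution and cost (Proposition \ref{p:converse}).

One would like the same statement for random mechanisms. It is false, and the boundary depends on the \emph{rank} of preferences: the dimension of the space spanned by the buyers' utility functions. The baseline utility of DS has rank two. We prove underinvestment among all random mechanisms for every increasing-differences utility of rank at most two, and for every increasing-differences utility if there are at most three types (Proposition \ref{p:lottery}). Lotteries can strictly raise revenue in these cases, so the result does not reduce to the deterministic one.

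With rank three and four types, the conclusion can be reversed to any degree (Proposition \ref{p:over}). The failure is not tied to a special functional form. Every space of analytic utility functions of dimension at least three that allows positive marginal utility, such as the cubic polynomials, contains an example of overinvestment (Corollary \ref{c:spaces}).

\paragraph{Outline} Section \ref{s:model} contains the model and the main results. Section \ref{s:interp} explains the role of lotteries through an example. Section \ref{s:ext} adds costs of distribution, with arbitrary returns to scale. All proofs are in the Appendix.

\paragraph{Related literature} The model is that of DS, who build on \citet{mr} and \citet{dm}. \citet{cs} and \citet{cm} also study the development of a top version, under specific functional forms.

Our deterministic argument prices quality increments, following \citet{gls}, \citet{wilson}, and \citet{ns}. DS handle irregular distributions with the ironing method of \citet{toikka}. \citet{augias} extends that method to nonconcave objectives, under an interval-dominance condition that lets each increment be priced separately. Underinvestment follows readily whenever such separate pricing is optimal. Proposition \ref{p:det} does not require it. Its proof uses only downward incentive constraints, in the spirit of \citet{yang21}. Proposition \ref{p:converse} rests on the contrast between marginal and average buyers in \citet{spence}.

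\citet{strausz} shows that randomization can be profitable under increasing differences. \citet{maskin} and \citet{yang26} give conditions under which it is not. Our results on lotteries cover cases in which it is, and we know of no earlier comparison of private and social investment incentives in those cases. The counterexample exploits a phenomenon identified by \citet{hr} for multiple goods: a buyer with higher values may pay less. We borrow two tools, the discounting argument for continuity of revenue \citep{hn} and revenue bounds from flows on incentive constraints \citep{cdw}.

\section{Model and results}\label{s:model}

\subsection{Model}

There are a seller (she) and a unit mass of buyers (he). Qualities lie in $Q=[0,\qb]$. Types lie in $\Theta=[0,1]$, are private, and have an arbitrary distribution $F$; we write $\Fb(\theta)$ for the mass of $[\theta,1]$. Type $\theta$ obtains $u(q,\theta)-t$ from quality $q$ at price $t$. We assume that $u(0,\theta)=0$ and that the marginal utility $u_q$ is continuous and positive on $Q\times\Theta$.

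Types are \emph{ordered} if $u$ has increasing differences, that is, if $u_q(q,\cdot)$ is nondecreasing for every $q$. They are \emph{strictly ordered} if $u_q(q,\cdot)$ is strictly increasing for every $q>0$. The \emph{rank} of $u$ is the dimension of the linear span of $\{u(\cdot,\theta):\theta\in\Theta\}$.

The seller chooses a cap $q$ at cost $c(q)$, where $c$ is continuous and increasing. She can then supply any quality in $[0,q]$ for free. A \emph{deterministic mechanism} assigns to each type a quality $\bm q(\theta)\le q$ and a price $t(\theta)$. A \emph{random mechanism} assigns a lottery over $[0,q]$ and a price, and buyers maximize expected utility. Mechanisms are measurable, incentive compatible, and individually rational. Let $V(q)$ and $V_L(q)$ be the supremum of revenue over deterministic and random mechanisms, respectively. Both are continuous in $q$ (Lemma \ref{l:cont}). A \emph{monopolist cap} $q^M$ maximizes $V-c$ or, if lotteries are allowed, $V_L-c$.

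\subsection{Efficiency}

A planner gives the undamaged good to everyone. Hence an \emph{efficient quality} $q^\star$ maximizes $U-c$, where $U(q)=\int u(q,\theta)\diff F(\theta)$.

Neither problem need have a unique solution. We say that the seller \emph{underinvests} if $q^M\le q^\star$ for all solutions, with strict inequality whenever $q^\star\in(0,\qb)$ and $c$ is differentiable at $q^\star$. She \emph{overinvests} if $q^M>q^\star$ for all solutions.

The comparison depends on the potential surplus that the seller fails to collect: $G=U-V$, or $G_L=U-V_L$. For a function $H$, write
\[
DH(q)=\liminf_{\eps\downarrow0}\frac{H(q)-H(q-\eps)}{\eps}.
\]

\begin{lemma}\label{l:wedge}
The following statements hold with deterministic mechanisms, and also with lotteries if $G_L$ replaces $G$.
\begin{enumerate}
\item If $G$ is nondecreasing, then, for every cost, $\min\{q^M,q^\star\}$ is a monopolist cap and $\max\{q^M,q^\star\}$ is efficient. In particular, the seller does not overinvest.
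\item If $DG(q)>0$ for all $q>0$, then the seller underinvests for every cost.
\item If $G$ is not nondecreasing, then the seller overinvests for some smooth increasing cost.
\end{enumerate}
\end{lemma}

\subsection{The monopolist cap}

We begin with deterministic mechanisms. Let $R(q,\theta)=\Fb(\theta)u_q(q,\theta)$ be the revenue from selling the quality increment at $q$ to types $\theta$ and above.

\begin{proposition}\label{p:det}
If types are ordered, then $G$ is nondecreasing for every $F$. If they are strictly ordered and $F$ is not a point mass, then the seller underinvests for every cost. Moreover, in the latter case, if $q^M\in(0,\qb)$ and $c$ is differentiable at $q^M$, then every optimal mechanism with cap $q^M$ has a type $b^M$ such that higher types receive $q^M$, lower types receive less, and
\begin{equation}\label{e:foc}
\Fb(b^M)\,u_q(q^M,b^M)=c'(q^M).
\end{equation}
\end{proposition}

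For $u=g(q)+\theta q$, Equation \eqref{e:foc} is the condition in Proposition 2 of DS. The intuition does not require solving for the allocation. After a reduction in the cap, the seller can truncate her old menu, although she may be able to do better. Every increment that she removes was priced at the marginal utility of its lowest buyer. Her loss is therefore at most the value of those increments to the population.

The hypothesis on preferences cannot be weakened.

\begin{proposition}\label{p:converse}
Fix $u$ and consider deterministic mechanisms. There is no pair $(F,c)$ for which the seller overinvests if and only if $u(\cdot,\theta)-u(\cdot,\theta')$ is monotone for all $\theta,\theta'$; that is, if and only if types are ordered after relabeling.
\end{proposition}

\subsection{Random damaging}

With lotteries, the products on a menu are no longer ranked. One type may prefer a risky product that both lower and higher types decline. Truncating the menu, and compensating buyers for their losses, can then divert low types to cheaper products. The next result shows that the seller has another way to limit her loss.

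\begin{proposition}\label{p:lottery}
Suppose that types are ordered, and that either $u$ has rank at most two or $F$ is supported on at most three points. Then $G_L$ is nondecreasing. If, in addition, types are strictly ordered and $F$ is not a point mass, then a seller who can use lotteries underinvests for every cost.
\end{proposition}

The rank condition covers every utility of the form $a_1(\theta)g_1(q)+a_2(\theta)g_2(q)$. A lottery is then a point in the plane, given by the expectations of $g_1$ and $g_2$. The only buyers for whom truncation causes trouble are those who are indifferent between two products, neither of which dominates the other. The seller can move such a buyer along the segment joining the two products, at a price that keeps him indifferent. This attracts nobody else. In the plane, the segment reaches the smaller feasible set at a loss no greater than the loss from truncation.

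Both thresholds in Proposition \ref{p:lottery} are sharp.

\begin{proposition}\label{p:over}
Let $Q=[0,1]$ and $c(q)=q^2/2$. For every $\eps>0$, there is a smooth $u$ of rank three, strictly concave in $q$ and with strictly ordered types, such that, if $F$ is uniform and lotteries are allowed,
\[
0<q^\star<\eps\qquad\text{and}\qquad q^M>1-\eps\quad\text{for every monopolist cap }q^M.
\]
The same holds for a distribution $F$ supported on four points.
\end{proposition}

By Proposition \ref{p:det}, banning lotteries in this economy brings the cap below $q^\star$. Thus, the ban moves investment from almost the top of the quality range to almost the bottom.

To state the exact role of the rank, let $\mathcal S$ be a linear space of functions that are real-analytic on a neighborhood of $[0,\qb]$ and vanish at $0$. Suppose that one of them has nonzero derivative at $0$. An economy is \emph{drawn from} $\mathcal S$ if its quality range is $[0,r]$ for some $r\in(0,\qb]$, and each $u(\cdot,\theta)$ is the restriction of an element of $\mathcal S$.

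\begin{corollary}\label{c:spaces}
With lotteries, the seller overinvests in some economy with ordered types drawn from $\mathcal S$ if and only if $\dim\mathcal S\ge3$.
\end{corollary}

\subsection{Discussion of the model primitives}

The hypotheses of Propositions \ref{p:det} and \ref{p:lottery} involve no curvature, so we may change the units of quality. In particular, they cover the baseline model of DS, in which $g'(0)=\infty$: measure quality by $g(q)+q$ and take $\qb$ large.

The truncation formula of DS does not survive at this level of generality. Let $Q=[0,1]$, let a mass $5/8$ of buyers have utility $q+q^2$, and let the rest have utility $4q$. If the cap is $q$ and the low type receives $s$, then the best revenue is $s^2-s/2+3q/2$. Hence the low type is excluded if $q<1/2$, and receives the undamaged good if $q>1/2$. No fixed allocation has optimal truncations at all caps, and $V$ is not concave. Proposition \ref{p:det} applies nevertheless.

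\section{Interpretation}\label{s:interp}

If utility is additive across identical sessions of use, a lottery describes the share of sessions served at each quality. A plan that throttles a streaming service part of the time is an example.

A piecewise linear example shows what such plans accomplish. A good consists of a basic increment and a premium increment. Three types, with masses $1/4$, $1/4$, and $1/2$, value the increments at
\[
(1,0),\qquad(1,2),\qquad(2,3).
\]
Deterministic menus earn at most $1$ on the first increment and $3/2$ on the second, for a total of $5/2$. Now offer the basic version at price $1$, an even chance of the full version or nothing at price $3/2$, and the full version at price $4$. The three types buy these products in order, and revenue is $21/8$. By Lemma \ref{l:cont}, the gain survives smoothing. Thus, lotteries can be strictly profitable with rank two and three types.

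Next, add a few buyers with values $(1+\eta,2)$, for a small $\eta>0$. They rank above the middle type, yet they pay less: the basic version leaves them a rent of $\eta$, and the lottery only $\eta/2$. The seller could attract them to the lottery with a discount, but every middle type would receive it too. Suppose that, instead, she adds to the full version a third increment, worth $\eta$ to the new buyers and the top type, and nothing to lower types. The new buyers now accept the lottery at its old price. Each of them pays an extra $1/2$ because of an increment that he values at $\eta$.

The higher cap thus works as a targeted discount. Its social value also includes its value to the top type. In the proof of Proposition \ref{p:over}, the top type is rare and has large values for the other increments, so this term is negligible.

\section{Extensions}\label{s:ext}

The appendix of DS allows a cost $k(q)$ for each buyer served with quality $q$, and their conclusion proposes studying economies of scale. With deterministic mechanisms, we can treat both. Let $n(s)$ be the mass of buyers whose quality exceeds $s$, and let total cost, for both the seller and the planner, be
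\begin{equation}\label{e:cost}
c(q)+\int_0^q\kappa(s,n(s))\diff s,
\end{equation}
where $\kappa$ is any continuous function with $\kappa(s,0)=0$. A per-buyer cost corresponds to $\kappa(s,n)=k'(s)n$. The planner may now damage the good too, and $q^\star$ denotes a cap that is optimal for the planner.

\begin{proposition}\label{p:cost}
Suppose that mechanisms are deterministic, types are strictly ordered, $F$ is atomless, and $c'>0$ on $(0,\qb]$. Under the cost \eqref{e:cost}, the seller underinvests. At an interior monopolist cap, Equation \eqref{e:foc} holds with $\kappa(q^M,\Fb(b^M))$ added to its right side.
\end{proposition}

\section{Conclusion}

With deterministic menus, the productive inefficiency found by DS follows from increasing differences alone, and no weaker condition on preferences guarantees it. With lotteries, the guarantee covers two attributes of quality, or three types of buyers, and no more. Particular utilities of higher rank can still guarantee underinvestment, for instance those for which lotteries are never profitable. We have not characterized them.

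\appendix
\counterwithin{lemma}{section}
\section{Proofs}

\subsection{Preliminaries}

An \emph{offer} is a product (a quality or a lottery) with a price. The \emph{null offer} is quality $0$ at price $0$. Any compact menu containing the null offer induces a mechanism, by measurable selection of the buyers' choices. In particular, it suffices to check incentive constraints on the support of $F$. We use the standard fact that a continuous $H$ with $DH\ge0$ on $(0,\qb]$ is nondecreasing, and is strictly increasing if $DH>0$ there.

The first lemma is a version of the continuity result in \citet{hn}.

\begin{lemma}\label{l:cont}
Consider two economies whose buyers $\omega$ lie in a common probability space, with utilities $u_\omega$ and $\tilde u_\omega$. Let $\Delta=\mathbb E\max_{s\in Q}|u_\omega(s)-\tilde u_\omega(s)|$. For all $q$ and $\lambda\in(0,1)$,
\[
\tilde V(q)\ge(1-\lambda)V(q)-2\Delta/\lambda,
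\]
and likewise for $V_L$. Consequently, for uniformly bounded utilities, revenues converge uniformly in $q$ as $\Delta\to0$. Also, $V$ and $V_L$ are continuous.
\end{lemma}

\begin{proof}
Take a mechanism for the first economy, add the null offer to the closure of its menu, and multiply all prices by $1-\lambda$. Suppose that buyer $\omega$ paid $t$, and that in the second economy he chooses an offer whose original price is $t'$. Adding the two revealed-preference inequalities gives $\lambda(t-t')\le2\max_s|u_\omega(s)-\tilde u_\omega(s)|$. Taking expectations gives the bound. For continuity, note that the economy with cap $q$ is equivalent to the one with cap $\qb$ and utility $u(qs/\qb,\theta)$ from quality $s$.
\end{proof}

The second lemma is the familiar formula for pricing increments, stated for arbitrary distributions.

\begin{lemma}\label{l:inverse}
If types are ordered, then
\begin{equation}\label{e:inverse}
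V(q)=\max\Big\{\int_0^qR(s,b(s))\diff s\ :\ b\colon[0,q]\to\Theta\text{ nondecreasing}\Big\}.
\end{equation}
If $\bm q$ is the allocation of an optimal mechanism, the maximum is attained by $b(s)=\inf\{\theta:\bm q(\theta)>s\}$, with $\inf\emptyset=1$.
\end{lemma}

\begin{proof}
Given a nondecreasing $b$, charge $\int_0^xu_q(s,b(s))\diff s$ for quality $x$. It is optimal for type $\theta$ to buy exactly the increments with $b(s)\le\theta$, which form an initial interval. Revenue is then the integral in \eqref{e:inverse}. A maximizing $b$ exists by Helly's theorem and Fatou's lemma, because $R$ is bounded and upper semicontinuous.

Conversely, take any mechanism $(\bm q,t)$ and define $b$ as in the statement. Fix $\theta$ and a finite $A\subseteq[0,\theta]$ containing $\theta$. Let $\theta_1<\dots<\theta_r$ be the members of $A$ whose quality exceeds both $0$ and the quality of every lower member. Denote their offers by $(q_i,t_i)$, and let $(q_0,t_0)$ be the null offer. The incentive and participation constraints give
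\[
t_i-t_{i-1}\le\int_{q_{i-1}}^{q_i}u_q(s,\theta_i)\diff s,\qquad t(\theta)\le t_r,
\]
where the second inequality uses $\bm q(\theta)\le q_r$. Hence $t(\theta)\le\int_0^{q_r}u_q(s,b_A(s))\diff s$, with $b_A(s)=\min\{\theta'\in A:\bm q(\theta')>s\}$.

Let $A$ increase along a sequence for which the points $(\theta',\bm q(\theta'))$, $\theta'\in A$, become dense in the graph of $\bm q$ over $[0,\theta]$. Then $q_r\uparrow\sup_{[0,\theta]}\bm q$, and $b_A(s)\to b(s)\le\theta$ for each $s$ below this supremum. By dominated convergence,
\[
t(\theta)\le\int_0^q\mathbf 1\{b(s)\le\theta\}\,u_q(s,b(s))\diff s.
\]
Integrating over $\theta$ bounds revenue by the integral in \eqref{e:inverse}.
\end{proof}

\subsection{Proofs for Section \ref{s:model}}

\begin{proof}[Proof of Lemma \ref{l:wedge}]
Write $W=U-c$, so that profit is $W-G$. Optimality gives
\begin{equation}\label{e:compare}
G(q^M)-G(q^\star)\le W(q^M)-W(q^\star)\le0.
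\end{equation}
If $G$ is nondecreasing and $q^M>q^\star$, both inequalities are equalities, which proves part 1.

Under the hypothesis of part 2, $G$ is strictly increasing, so \eqref{e:compare} gives $q^M\le q^\star$. Suppose that $q^M=q^\star=q$ is interior and $c$ is differentiable there. Then $U'(q)=c'(q)$ and $V(q)-V(q-\eps)\ge c(q)-c(q-\eps)$. Hence $DG(q)\le0$, a contradiction.

For part 3, choose $q_1<q_2$ and $C$ with $U(q_2)-U(q_1)<C<V(q_2)-V(q_1)$. By continuity, there is $r\in(q_1,q_2)$ with $V(r)<V(q_2)-C$. If $q_2<\qb$, choose also $r'\in(q_2,\qb)$ with $U(r')-C<U(q_1)$. Take a smooth nondecreasing $c$ that equals $0$ on $[0,q_1]$, equals $C$ on $[r,q_2]$, and, if $q_2<\qb$, exceeds $U(\qb)$ on $[r',\qb]$. Every cap $q\le r$ gives less profit than $q_2$, and every $q\ge r$ gives less welfare than $q_1$. These strict comparisons survive the addition of a small linear cost. The argument for $V_L$ is identical.
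\end{proof}

\begin{proof}[Proof of Proposition \ref{p:det}]
Fix $q>0$, let $b$ attain \eqref{e:inverse}, and put $\hat b=\lim_{s\uparrow q}b(s)$. Since $\Fb$ is left-continuous, $R(s,b(s))\to R(q,\hat b)$ as $s\uparrow q$. Restricting $b$ to a shorter interval, or continuing it from $q$ by the constant $\hat b$, gives
\begin{equation}\label{e:variation}
V(q+\eps)\ge V(q)+\eps R(q,\hat b)+o(\eps)
\end{equation}
for feasible $\eps$ of either sign. Therefore
\[
DG(q)\ge U'(q)-R(q,\hat b)=\int_{[0,\hat b)}u_q(q,\theta)\diff F+\int_{[\hat b,1]}\big(u_q(q,\theta)-u_q(q,\hat b)\big)\diff F\ge0.
\]
With strictly ordered types, the last inequality is strict unless $F$ is the point mass at $\hat b$. Lemma \ref{l:wedge} gives underinvestment.

Now let $q=q^M$ be interior, derive $b$ from an optimal allocation, and set $b^M=\hat b$. Inequality \eqref{e:variation} and the optimality of $q^M$ give \eqref{e:foc}. With strictly ordered types, incentive-compatible allocations are nondecreasing. Thus, a type above $b^M$ receives more than $s$ for every $s<q^M$, and a type below $b^M$ receives at most $s$ for some $s<q^M$.
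\end{proof}

\begin{proof}[Proof of Proposition \ref{p:converse}]
Suppose that all differences are monotone, and relabel $\theta$ by $u(\qb,\theta)$. Types with the same label have the same utility, and a higher label means a weakly higher marginal utility everywhere. The labels form a compact interval, and $u_q$ is continuous in the new variables because the relabeling is a continuous map from a compact space. Proposition \ref{p:det} and Lemma \ref{l:wedge} rule out overinvestment.

Suppose instead that $d=u_B-u_A$ is not monotone, for two types $A$ and $B$. Since $d(0)=0$, the function $d^2$ is not nondecreasing. Exchanging the types if necessary, we have $d>0>d'$ on some open interval. Put mass $f\in(0,1)$ on $B$ and the rest on $A$, with $f$ so small that $u_A-fu_B$ is increasing. If the cap is $q$ and $A$ receives $s$, then $t_A\le u_A(s)$ and $t_B\le t_A+u_B(q)-u_B(s)$. Revenue is at most
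\[
u_A(s)-fu_B(s)+fu_B(q)\le u_A(q).
\]
If $d(q)>0$, selling $q$ to everyone attains this bound. So $G=fd$ is strictly decreasing on the interval, and part 3 of Lemma \ref{l:wedge} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lottery}]
We first consider finitely many types $1,\dots,n$, with masses $f_k>0$ and utilities $u_k(s)=v_k\cdot\gamma(s)$. Here $\gamma\colon Q\to\mathbb R^\ell$ is continuously differentiable, has nondecreasing coordinates, and satisfies $\gamma(0)=0$. We assume
\[
0\ll v_1\ll\dots\ll v_n,\qquad\text{and}\qquad \ell=2\ \text{ or }\ n\le3,
\]
where $\ll$ denotes strict inequality in every coordinate.

Fix a cap $q>0$. Identify a lottery with the expectation of $\gamma$, so that the products form the compact set $K_q=\operatorname{conv}\gamma([0,q])$. Every $o\in K_q$ satisfies $0\le o\le\gamma(q)$.

\emph{Step 1: Properties of an optimal menu.} An optimal mechanism exists by compactness. Choose one with the fewest distinct non-null offers. Its menu consists of these offers and the null offer. Say that a type \emph{likes} an offer if it maximizes his payoff on the menu, and call him \emph{marginal} if he likes at least two offers. Optimality implies the following.
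\begin{itemize}
\item[(a)] Each type buys a most expensive offer among those he likes.
\item[(b)] Each non-null offer is bought by some marginal type. Otherwise, its price could be raised.
\item[(c)] Type $n$ receives $\gamma(q)$. Otherwise, the seller could upgrade his product to $\gamma(q)$ at a surcharge that keeps him indifferent, which attracts no lower type.
\end{itemize}
For each product $o$ on the menu, fix a lottery representing it. Let $o^-\in K_{q-\eps}$ be the product obtained by replacing each realization $s$ with $\min\{s,q-\eps\}$. Then $o^-\le o$, and $o^-\to o$ as $\eps\downarrow0$.

\emph{Step 2: Replacing one offer.} Let a marginal type $j$ buy the non-null offer $(o,t)$. We claim that, for small $\eps>0$, there is $\tilde o\in K_{q-\eps}$, with $\tilde o\to o$ as $\eps\downarrow0$, such that
\begin{equation}\label{e:replace}
v_j\cdot(o-\tilde o)\le v_k\cdot(o-\tilde o)\le v_k\cdot(o-o^-)\quad\text{for every $k$ who likes $(o,t)$.}
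\end{equation}
If no type below $j$ likes $(o,t)$, take $\tilde o=o^-$.

Suppose that some $i<j$ likes $(o,t)$. Let $(o',t')$ be another offer that $j$ likes, and put $d=o-o'$. We have $d\ne0$, since $j$ is indifferent between two distinct offers. By (a),
\begin{equation}\label{e:direction}
v_k\cdot d\ge t-t'=v_j\cdot d\ge0\quad\text{for every $k$ who likes $(o,t)$.}
\end{equation}
Since $v_j\cdot d\ge0$, the vector $d$ has a positive coordinate. Since $(v_j-v_i)\cdot d\le0$, it has a negative coordinate. In particular, neither $o$ nor $o'$ equals $0$ or $\gamma(q)$.

This is impossible if $n\le3$. Indeed, (c) forces $n=3$, $j=2$, and $i=1$, and then $(o',t')$ must be the offer bought by type 1. Types 1 and 2 both like both offers, so $t=t'$ by (a). Assigning $(o',t')$ to both preserves revenue and uses fewer offers, a contradiction.

So $\ell=2$, and the line through $o$ and $o'$ has a normal vector $\nu\gg0$. We have $\nu\cdot o^-\le\nu\cdot o<\nu\cdot\gamma(q)$. Hence, for small $\eps$, the segment from $o^-$ to $\gamma(q-\eps)$ meets this line at a point $o-\alpha d\in K_{q-\eps}$, and $\alpha\to0$ as $\eps\downarrow0$. Because $\gamma(q-\eps)\ge o^-$, we have $o-\alpha d\ge o^-$. The same construction for $o'$ gives a point $o-\alpha'd\in K_{q-\eps}$ with $\alpha'\to1$. Set
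\[
\tilde o=o-\max\{\alpha,0\}\,d.
\]
This point lies between the two points just constructed, so it belongs to $K_{q-\eps}$. The first inequality in \eqref{e:replace} follows from \eqref{e:direction}. The second holds because $\tilde o$ equals $o$ or $o-\alpha d$, and so $\tilde o\ge o^-$.

\emph{Step 3: A menu for the cap $q-\eps$.} Keep the null offer. For each marginal $j$ who buys a non-null $(o,t)$, include the replacement $(\tilde o,\,t-v_j\cdot(o-\tilde o))$ from Step 2. One offer may have several replacements, and by (b) every non-null offer has at least one.

For small $\eps$, no replacement gives any type more than his old payoff. This follows from \eqref{e:replace} if he liked the original offer, and from strict preference otherwise. So buyers of the null offer can keep it, and every other marginal type can buy his own replacement, which gives exactly his old payoff. Each remaining type strictly preferred his old offer to all others, so he chooses one of its replacements. In all cases, \eqref{e:replace} shows that a type $k$ who bought $(o,t)$ now pays at least $t-v_k\cdot(o-o^-)$.

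Let $x_k$ be the probability of quality $q$ in the old lottery of type $k$. By dominated convergence, $v_k\cdot(o-o^-)/\eps\to x_ku_k'(q)$. Therefore
\begin{equation}\label{e:dini}
DG_L(q)\ge\sum_kf_k(1-x_k)u_k'(q).
\end{equation}

\emph{Step 4: A bound that does not depend on $n$.} Let $\mu>0$ be a lower bound for marginal utilities and $M$ an upper bound for utilities. Suppose that a mass $p$ of buyers have utility functions bounded above by a continuous function $w$, and let $k$ be one of them. He pays at most $w(q)$. Any buyer can take his offer and obtain quality $q$ with probability $x_k$, so nobody pays more than $w(q)+(1-x_k)M$. Thus $1-x_k\ge(V_L(q)-w(q))^+/M$. Substituting into \eqref{e:dini} and integrating, we get
\begin{equation}\label{e:uniform}
G_L(q_2)-G_L(q_1)\ge\frac{p\mu}{M}\int_{q_1}^{q_2}\big(V_L(s)-w(s)\big)^+\diff s\qquad\text{for all }q_1<q_2.
\end{equation}

\emph{Step 5: Approximation.} Return to the economy in the statement. If $u$ has rank two, the nondecreasing functions in its span form a closed, pointed convex cone that spans a plane. Let $\gamma_1,\gamma_2$ generate this cone. Then $u(\cdot,\theta)=v(\theta)\cdot\gamma$, where $v$ is continuous and, since types are ordered, nonnegative and nondecreasing. Rank one has the same representation with $\gamma_1=\gamma_2$. If instead there are three types, take $\gamma=(u_1,u_2-u_1,u_3-u_2)$ and the vectors $(1,0,0)$, $(1,1,0)$, $(1,1,1)$; fewer types are treated in the same way.

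Add $(1+\theta)/N$ to each coordinate of $v(\theta)$. In the case of rank at most two, first round $\theta$ down to a multiple of $1/N$. The resulting economies satisfy the assumptions of Steps 1--4, with $\mu$ and $M$ independent of $N$. By Lemma \ref{l:cont}, their revenue functions converge uniformly to $V_L$. For any $\hat\theta$, a mass at least $F(\hat\theta)$ of their buyers have utility at most $u(\cdot,\hat\theta)+o(1)$. Hence \eqref{e:uniform} holds in the original economy, with $p=F(\hat\theta)$ and $w=u(\cdot,\hat\theta)$. In particular, $G_L$ is nondecreasing.

\emph{Step 6: Strictness.} Suppose that types are strictly ordered and $F$ is not a point mass. Let $\underline\theta$ be the minimum of its support. Selling the cap to everyone gives $V_L\ge u(\cdot,\underline\theta)$. Fix $q>0$. If $V_L(q)=u(q,\underline\theta)$, then $DG_L(q)\ge U'(q)-u_q(q,\underline\theta)>0$. Otherwise, choose $\hat\theta>\underline\theta$ with $V_L(q)>u(q,\hat\theta)$. Then $F(\hat\theta)>0$, and \eqref{e:uniform} gives $DG_L(q)>0$. Lemma \ref{l:wedge} completes the proof.
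\end{proof}

Proposition \ref{p:over} and Corollary \ref{c:spaces} rest on one construction.

\begin{lemma}\label{l:example}
Fix integers $1<m<n$, and let $Q=[0,1]$. There are constants $C_1,C_2>0$ with the following property. For every $\eta\in(0,1/2]$, there is an economy with four types, whose utilities are strictly concave linear combinations of $s$, $s^m$, and $s^n$ with $0<u_1'<u_2'<u_3'<u_4'$ on $Q$, such that, for all $q\in Q$,
\begin{equation}\label{e:example}
V_L(1)-V_L(q)\ge C_1\eta(1-q),\qquad U'(q)\le C_2(\eta^2+1-q).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: The economy.} For $j\in\{m,n\}$, let $\phi_j(s)=s+s(1-s^{j-1})/(j-1)$. These functions are increasing and strictly concave, with $\phi_j(1)=1$, $s\le\phi_j(s)\le2s$, and $\phi_j'(s)\le n(1-s)$. Also, $\phi_m>\phi_n$ on $(0,1)$. Define
\[
k=(1-\eta^2)\frac{\phi_m+\phi_n}{2}+\eta^2s,\qquad e=\frac{\phi_m-\phi_n}{8},\qquad z=\delta(\phi_m-s),
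\]
where $\delta\in(0,1/8]$ is independent of $\eta$ and satisfies $2\max z\le\max e$. The functions $e$ and $z$ vanish at $0$ and $1$, and lie between $0$ and $s/8$. Put $h=k+e-z$ and $y=(1-\eta)e+\eta z$. The utilities and weights are
\[
\begin{array}{ll}
u_1=k/2, & f_1=1+2\eta,\\[2pt]
u_2=k-e, & f_2=(1-\eta-2\eta^3)/(1+\eta^2),\\[2pt]
u_3=u_2+\eta h=(1+\eta)k-y,\qquad & f_3=\eta,\\[2pt]
u_4=u_2+\eta^{-2}k, & f_4=\eta^2f_2+2\eta^3.
\end{array}
\]
We have $f_2+f_3+f_4=1$ and $f_4u_4(1)=1+\eta$. The masses are $f_i/Z$, with $Z=2+2\eta$.

The definitions give $k'\ge\eta^2$, $|e'|\le k'/3$, and $-\delta\le z'\le k'/3$. Hence $u_2'-u_1'\ge k'/6$ and $k'/3\le h'\le4k'/3+\delta$. The difference $\psi=u_4-u_3=\eta^{-2}k-\eta h$ therefore has $\psi'\ge1-4\eta^3/3-\eta\delta>0$. This proves the ordering. Each $u_i$ is a combination of $\phi_m$, $\phi_n$, and $s$ with positive coefficients, so it is strictly concave. Finally,
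\[
ZU=(f_1/2+f_2+2\eta)k+u_2+\eta^2h\qquad\text{and}\qquad k'(s)\le\eta^2+n(1-s),
\]
which gives the second inequality in \eqref{e:example}.

\emph{Step 2: A mechanism for the cap $1$.} Let $s_0$ maximize $y$. Then $y(s_0)\ge\frac12\max e\ge z(s_0)$. As $y$ is a convex combination of $e$ and $z$, it follows that $e(s_0)\ge y(s_0)$. Put $x=k(s_0)$, and make three offers:
\begin{itemize}
\item quality $s_0$, at price $x/2$;
\item quality $1$ with probability $x$ and quality $0$ otherwise, at price $x/2+y(s_0)$;
\item quality $1$, at price $x/2+y(s_0)+(1-x)u_4(1)$.
\end{itemize}
Every type obtains a nonnegative payoff from the first offer. The upgrade to the second is worth $0$, $e(s_0)$, $y(s_0)$, and $e(s_0)$ to types 1, 2, 3, and 4, respectively. The further upgrade to the third is worth $(1-x)u_i(1)$ to type $i$. So it is optimal for type 1 to buy the first offer, for types 2 and 3 to buy the second, and for type 4 to buy the third. Thus
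\begin{equation}\label{e:lower}
ZV_L(1)\ge(1+\eta)x+y(s_0)+(1+\eta)(1-x)=1+\eta+\max y.
\end{equation}

\emph{Step 3: A bound for the cap $q$.} Set $\rho=\delta\eta(1-q)/(4m)$ and $\tau=2\eta^2\rho\le2\eta^3$. Since $0\le h\le2k$ and $s\le k\le2s$, we have $s/2\le\eta^2\psi(s)\le2s$. Also, $z(s)\ge\delta s(1-s)/m$. Therefore
\begin{equation}\label{e:sandwich}
\rho y(s)\le\rho s\le\tau\psi(s)\le4\rho s\le\eta z(s)\qquad\text{for }s\le q.
\end{equation}
Take any random mechanism $(\sigma_i,t_i)_{i=1}^4$ with cap $q$, and let index $0$ denote the null offer. Multiply the constraint $t_i-t_j\le\int u_i\diff\sigma_i-\int u_i\diff\sigma_j$ by $\lambda_{ij}\ge0$, where
\begin{gather*}
\lambda_{10}=Z,\qquad\lambda_{23}=(1+\eta^2)f_2,\qquad\lambda_{31}=1-\tau,\\
\lambda_{41}=\tau,\qquad\lambda_{42}=\eta^2f_2,\qquad\lambda_{43}=2\eta^3-\tau,
\end{gather*}
and all other multipliers are zero. For each type $i$, we have $\sum_j\lambda_{ij}-\sum_j\lambda_{ji}=f_i$. Summing the constraints gives $\sum_if_it_i\le\sum_i\int\Phi_i\diff\sigma_i$, where $\Phi_i=\sum_j\lambda_{ij}u_i-\sum_j\lambda_{ji}u_j$. Substitution yields
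\[
\Phi_1=y-\tau\psi,\qquad\Phi_2=-f_2e,\qquad\Phi_3=\tau\psi-\eta z,\qquad\Phi_4=f_4u_4.
\]
By \eqref{e:sandwich}, on $[0,q]$ these functions are at most $(1-\rho)\max y$, $0$, $0$, and $1+\eta$, respectively. Comparing with \eqref{e:lower}, we obtain $Z(V_L(1)-V_L(q))\ge\rho\max y$. Since $Z\le3$ and $\max y\ge\frac12\max e$, the first inequality in \eqref{e:example} holds with $C_1=\delta\max e/(24m)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:over}]
We may assume $\eps<1/2$. Apply Lemma \ref{l:example} with $m=2$, $n=3$, and $\eta<C_1\eps/(24C_2)$. Let
\[
\chi(q)=\eta^2q+(1-\eta^2)\big(1-(1-q)^N\big),
\]
with $N$ so large that $\chi'\le2\eta^2$ on $[\eps/2,1]$. Replace each $u_i$ by $u_i\circ\chi$, keeping the notation. This preserves strict concavity and the strict ordering. Since $\chi'\ge\eta^2$ and $\chi(1)=1$, \eqref{e:example} gives, in the new economy,
\[
V_L(1)-V_L(q)\ge C_1\eta^3(1-q)\ \text{ on }[0,1],\qquad U'(q)\le6C_2\eta^4\ \text{ on }[\eps/2,1].
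\]
Take $c(q)=C_1\eta^3q^2/4$. By the first inequality, $1$ is the unique monopolist cap. By the second, $U'<c'$ on $[\eps/2,1]$, so $q^\star\le\eps/2$.

Choose $0<\theta_1<\theta_2<\theta_3<1$ that divide $\Theta$ into intervals whose lengths are the four masses, and define
\[
u^r(q,\theta)=u_1(q)+\sum_{i=1}^3\frac{u_{i+1}(q)-u_i(q)}{1+\exp(-r(\theta-\theta_i))}.
\]
For $r>0$, this utility is smooth and has strictly ordered types. It is a convex combination of $u_1,\dots,u_4$, so it is strictly concave in $q$ and has rank at most three. Let $F$ be uniform, or let it put the four masses on the midpoints of the intervals. As $r\to\infty$, the functions $U$ and $V_L$ converge uniformly to those of the four-type economy, by Lemma \ref{l:cont}. Hence $q^\star<\eps$ and $q^M>1-\eps$ for large $r$. We have $q^\star>0$ because $U'(0)>0=c'(0)$, and the rank is exactly three by Proposition \ref{p:lottery}. Multiplying $u^r$ and $c$ by a common constant gives $c(q)=q^2/2$.
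\end{proof}

\begin{proof}[Proof of Corollary \ref{c:spaces}]
If $\dim\mathcal S\le2$, Proposition \ref{p:lottery} and Lemma \ref{l:wedge} rule out overinvestment. If $\dim\mathcal S\ge3$, Gaussian elimination on Taylor coefficients gives $g_1,g_m,g_n\in\mathcal S$ with leading terms $q$, $q^m$, and $q^n$, for some $1<m<n$. As $r\downarrow0$, the function $s\mapsto r^{-j}g_j(rs)$ converges to $s^j$ in $C^1([0,1])$, for $j\in\{1,m,n\}$.

Fix $\eta<C_1/(2C_2)$ in Lemma \ref{l:example}. By \eqref{e:example},
\[
G_L(1-\eta^2)-G_L(1)\ge C_1\eta^3-2C_2\eta^4>0.
\]
In the four utilities, replace each monomial $s^j$ by $r^{-j}g_j(rs)$. For small $r$, the inequalities $0<u_1'<\dots<u_4'$ persist, and so does $G_L(1-\eta^2)>G_L(1)$, by Lemma \ref{l:cont}. Measure quality by $q=rs$, place the four types in increasing order in $\Theta$ with the first at $0$ and the last at $1$, and interpolate utilities linearly between them. This economy is drawn from $\mathcal S$ and has ordered types. Part 3 of Lemma \ref{l:wedge} supplies a cost for which the seller overinvests.
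\end{proof}

\subsection{Proofs for Section \ref{s:ext}}

\begin{proof}[Proof of Proposition \ref{p:cost}]
In this proof, $U$ and $V$ denote maximal surplus and revenue at a given cap, net of distribution costs, and $G=U-V$. Define the continuous functions
\[
P(s,\theta)=R(s,\theta)-\kappa(s,\Fb(\theta)),\qquad I(s,\theta)=\int\big(u_q(s,\theta')-u_q(s,\theta)\big)^+\diff F(\theta'),
\]
and $S=P+I$. The rent $I$ is nonnegative and nonincreasing in $\theta$. Incentive-compatible allocations are nondecreasing and $F$ is atomless, so $n(s)=\Fb(b(s))$ almost everywhere. The proof of Lemma \ref{l:inverse} then gives $V(q)=\max_b\int_0^qP(s,b(s))\diff s$. Given the masses $n(s)$, the planner does best by giving each increment to the highest types, so $U(q)=\max_a\int_0^qS(s,a(s))\diff s$. Both maxima are over nondecreasing functions.

Assume $q^M>0$, since otherwise there is nothing to prove. Let $b$ be optimal for the seller at $q^M$, and let $b^M=\lim_{s\uparrow q^M}b(s)$. As in \eqref{e:variation}, we get $P(q^M,b^M)\ge c'(q^M)>0$, with equality in the first inequality if $q^M$ is interior. This proves the first-order condition. It also shows that $\Fb(b^M)>0$, and hence $I(q^M,b^M)>0$.

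Fix $q<q^M$, and let $a$ be optimal for the planner at $q$. At the cap $q$, the seller can use $a\vee b$. At the cap $q^M$, the planner can use $a\wedge b$ on $[0,q]$ and $b$ afterwards. Suppressing $s$, we have
\[
P(a\vee b)+S(a\wedge b)-S(a)-P(b)=I(b)-I(a\vee b)\ge0.
\]
It follows that
\[
G(q^M)-G(q)\ge\int_q^{q^M}I(s,b(s))\diff s.
\]
Thus $G(q^M)>G(q)$ for all $q<q^M$, and $DG(q^M)>0$. By \eqref{e:compare}, $q^M\le q^\star$.

Suppose that $q^M=q^\star=q$ is interior. Let $a$ be optimal for the planner at $q$, with left limit $\hat a$ there. The variation in \eqref{e:variation}, applied to the planner, gives $S(q,\hat a)=c'(q)$ and $U(q)-U(q-\eps)\le\eps c'(q)+o(\eps)$. Since $V(q)-V(q-\eps)\ge c(q)-c(q-\eps)$, we get $DG(q)\le0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Augias(2026)]{augias} Augias, V. (2026), ``Ironing without concavity.'' arXiv:2612.15823.
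\bibitem[Cai et al.(2016)]{cdw} Cai, Y., N. R. Devanur, and S. M. Weinberg (2016), ``A duality based unified approach to Bayesian mechanism design.'' \emph{Proceedings of the 48th ACM Symposium on Theory of Computing}.
\bibitem[Chellappa and Mehra(2018)]{cm} Chellappa, R. K. and A. Mehra (2018), ``Cost drivers of versioning: Pricing and product line strategies for information goods.'' \emph{Management Science}, 64.
\bibitem[Chen and Seshadri(2007)]{cs} Chen, Y.-J. and S. Seshadri (2007), ``Product development and pricing strategy for information goods under heterogeneous outside opportunities.'' \emph{Information Systems Research}, 18.
\bibitem[Dall'Ara and Sartori(2026)]{ds} Dall'Ara, P. and E. Sartori (2026), ``Screening in digital monopolies.'' arXiv:2602.13014.
\bibitem[Deneckere and McAfee(1996)]{dm} Deneckere, R. J. and R. P. McAfee (1996), ``Damaged goods.'' \emph{Journal of Economics \& Management Strategy}, 5.
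\bibitem[Goldman et al.(1984)]{gls} Goldman, M. B., H. E. Leland, and D. S. Sibley (1984), ``Optimal nonuniform prices.'' \emph{Review of Economic Studies}, 51.
\bibitem[Hart and Nisan(2025)]{hn} Hart, S. and N. Nisan (2025), ``The root of revenue continuity.'' arXiv:2507.15735.
\bibitem[Hart and Reny(2015)]{hr} Hart, S. and P. J. Reny (2015), ``Maximal revenue with multiple goods: Nonmonotonicity and other observations.'' \emph{Theoretical Economics}, 10.
\bibitem[Maskin and Riley(1984)]{maskin} Maskin, E. and J. Riley (1984), ``Monopoly with incomplete information.'' \emph{RAND Journal of Economics}, 15.
\bibitem[Mussa and Rosen(1978)]{mr} Mussa, M. and S. Rosen (1978), ``Monopoly and product quality.'' \emph{Journal of Economic Theory}, 18.
\bibitem[N\"oldeke and Samuelson(2007)]{ns} N\"oldeke, G. and L. Samuelson (2007), ``Optimal bunching without optimal control.'' \emph{Journal of Economic Theory}, 134.
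\bibitem[Spence(1975)]{spence} Spence, A. M. (1975), ``Monopoly, quality, and regulation.'' \emph{Bell Journal of Economics}, 6.
\bibitem[Strausz(2006)]{strausz} Strausz, R. (2006), ``Deterministic versus stochastic mechanisms in principal--agent models.'' \emph{Journal of Economic Theory}, 128.
\bibitem[Toikka(2011)]{toikka} Toikka, J. (2011), ``Ironing without control.'' \emph{Journal of Economic Theory}, 146.
\bibitem[Wilson(1993)]{wilson} Wilson, R. B. (1993), \emph{Nonlinear Pricing}. Oxford University Press.
\bibitem[Yang(2021)]{yang21} Yang, F. (2021), ``Costly multidimensional screening.'' arXiv:2109.00487.
\bibitem[Yang(2026)]{yang26} Yang, F. (2026), ``Screening frontiers.'' arXiv:2602.20087.
\end{thebibliography}

\end{document}
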